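# Local equivalences of topological subsystem codes

Claude

*Autonomous unpublished manuscript*

## Abstract

In [Bom14] Bombín attached a theory of abelian anyons to every translation invariant topological subsystem code on a planar lattice of qubits. He proved that, when this theory is not chiral, it determines the code up to local transformations. It was later shown in [ECD+23] that on qudits of arbitrary dimension every abelian anyon theory occurs, degenerate and chiral ones included. We prove that the invariant is always complete: two codes are related by a finite-depth circuit, after adding pure and gauge ancillas, if and only if their anyon theories are isomorphic. For qudits of prime dimension the circuit can be taken Clifford, which settles the chiral case left out of [Bom14]. In composite dimension non-Clifford gates cannot be avoided. We deduce normal forms for qubit codes and a classification of the associated mixed states.

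## Contents

Introduction · 1 Preliminaries · 2 The elementary equivalences · 3 Hopping operators · 4 The complete classification · 5 Normal forms and mixed states · A Proof of Theorem 4.2

# Introduction

A subsystem code is described by two groups of Pauli operators. The abelian *stabilizer group* $S$ selects the code states, and the *gauge group* $\mathcal G$ acts on degrees of freedom in which no information is stored. A translation invariant code on the infinite plane is *topological* when each of these groups is the centralizer of the other. The case $S=\mathcal G$ gives the topological stabilizer codes, such as the toric code.

Such a code has an *anyon theory* $(\mathcal A,\theta)$. The finite abelian group $\mathcal A$ consists of the localized characters of $\mathcal G$, modulo those created by Pauli operators. The *spin* $\theta\colon\mathcal A\to\mathbb Q/\mathbb Z$ is a quadratic form recording the exchange statistics. For stabilizer codes $\theta$ is non-degenerate and has a Lagrangian subgroup [RY25], while for subsystem codes both properties may fail.

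The classification of codes through this invariant began in [BDP12] and [Bom14], with the following result:

**Theorem** ([Bom14]). *Two non-chiral translation invariant topological subsystem codes on qubits are equivalent under local transformations if and only if their anyon theories are isomorphic.*

Ellison, Chen, Dua, Shirley, Tantivasadakarn and Williamson extended the theory to qudits of arbitrary dimension, and they determined the range of the invariant:

**Theorem** ([ECD+23]). *Every finite abelian group endowed with a quadratic form is the anyon theory of a translation invariant topological subsystem code.*

This gives only a partial classification, because it leaves open whether two codes with the same anyons are equivalent. For stabilizer codes on qudits of prime dimension the answer is positive, by a theorem of Haah [Haa21]. Recently Wickenden, Welikson, Shirley, Beaudry and Hermele [WWS+26] and Song [Son26a], [Son26b] treated CSS stabilizer groups on arbitrary qudits; in [WWS+26] these groups need not be maximal. These results do not cover chiral codes, even on qubits.

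Let us describe the difficulty. In the CSS case one compares the $X$-parts of two codes by homological algebra, and the $Z$-parts follow by duality. In general there is no such splitting, and the comparison must also preserve commutators. A chiral code cannot be reduced to toric codes either. Finally, in composite dimension the modules involved are not projective.

We will compare two codes directly, without passing through a normal form. An ancilla is called *pure* if it is fixed in the state $|0\rangle$, and *gauge* if it is left unconstrained.

**Theorem.** *Let $S$ and $S'$ be translation invariant topological subsystem codes in the plane, on qudits of arbitrary finite dimensions. Then the following hold:*

CLASSIFICATION: *the anyon theories of $S$ and $S'$ are isomorphic if and only if, after adding pure and gauge ancillas, a finite-depth circuit carries the code states of $S$ onto those of $S'$;*

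PRIME DIMENSION: *if all the qudits have the same prime dimension $p$, the ancillas can be taken of dimension $p$ and the circuit can be taken Clifford, so that it identifies both the stabilizer groups and the gauge groups;*

COMPOSITE DIMENSION: *in general the circuit cannot be taken Clifford.*

Together with [ECD+23], this puts the equivalence classes of codes in bijection with the isomorphism classes of finite abelian groups endowed with a quadratic form. We always allow gauge ancillas, even when $S=\mathcal G$. Without them the statement fails already for systems of decoupled qudits.

In Section 2 we show that enlarging a stabilizer group is an equivalence whenever it does not change the anyon group. From this we obtain a way to teleport one code into another, provided their hopping operators have the same commutators. In Section 3 we prove that the spin is the only obstruction to matching these commutators. Section 4 completes the classification and Section 5 draws some consequences. The invariance of the anyon theory under non-Clifford circuits is proved in Appendix A.

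Several tools come from earlier work. We use the polynomial formalism of [Haa13], in the homological form of [RY24]. Modules of projective dimension one over $\mathbb Z[\mathbb Z^2]$ were applied to stabilizer codes in [GS25]. Section 2 adapts quantum teleportation [BBC+93] and is close to the locally reversible measurements of [AHLM23]. The need for non-Clifford gates was found, for CSS stabilizer codes, in [Son26a]. Invariance results related to Appendix A can be found in [Haa16], [Oga26] and [ELL+26].

# 1 Preliminaries

Throughout, $\Lambda=\mathbb Z^2$ with origin $o$, $R=\mathbb Z[\Lambda]$, $\mathbb T=\mathbb Q/\mathbb Z$ and $e(t)=\exp(2\pi it)$. Characters take values in $\mathbb T$, and $\widehat M$ is the group of all characters of $M$.

## 1.1 Codes

A *qudit system* is given by a finite abelian group $G$, with a copy of $\mathbb C[G]$ at each site of $\Lambda$. Let $\mathfrak A$ be its algebra of finitely supported operators. It has a basis of Pauli operators $W(u)$, labelled by the $R$-module $P=\bigoplus_\Lambda(G\oplus\widehat G)$, and
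$$W(u)W(v)=e(\omega(u,v))\,W(v)W(u)$$
for an alternating form $\omega$. This form identifies $\widehat P$ with the group $\overline P$ of labels of possibly infinite support. *Coarse-graining* means replacing $\Lambda$ with $m\Lambda$ and grouping the sites accordingly.

**Definition 1.1.** A *code* is a submodule $S\subset P$ with $S\subset S^\perp$ and $S^{\perp\perp}=S$, together with a homomorphism $s\mapsto\hat s$ such that $\hat s$ is a multiple of $W(s)$. Its *gauge group* is $\mathcal G=S^\perp$. A *code state* is a state $\varphi$ of $\mathfrak A$ with $\varphi(\hat s)=1$ for all $s\in S$.

Since $R$ is Noetherian, $S$ and $\mathcal G$ are generated by the translates of finitely many elements. So these are the topological subsystem codes of [ECD+23, Definition 1]. The *maximally mixed* code state $\rho_S$ is defined by $\rho_S(W(u))=0$ for $u\notin S$.

A *circuit* is a finite sequence of layers, each made of unitary gates with disjoint supports of uniformly bounded diameter. A periodic family of ancillas is *pure* if its $Z$ operators are added to $S$, and *gauge* if nothing is added to $S$.

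**Definition 1.2.** Two codes are *equivalent*, written $S\sim S'$, if after coarse-graining and adding ancillas a circuit carries the code states of $S$ onto those of $S'$.

The equivalence classes form a commutative monoid under the stacking operation $\oplus$, and ancillas represent its zero. The class does not depend on the phases of the $\hat s$. Indeed, two choices differ by a character of $S$, which extends to $P$ and is therefore implemented by one layer of on-site Pauli gates.

By *the prime case* we mean that all qudits have dimension $p$. In that case every equivalence constructed below uses only Clifford gates and ancillas of dimension $p$. Such an equivalence carries stabilizer group onto stabilizer group, since $S$ is the set of $u$ such that $|\varphi(W(u))|=1$ for all code states $\varphi$.

## 1.2 Modules

Modules are finitely generated over $R$, and *torsion* means annihilated by a positive integer. A character $\chi$ of $M$ is *local* if, for each $x\in M$, it vanishes on all but finitely many translates of $x$. We denote by $M^*$ the group of local characters. If $nM=0$, then $M^*$ is $\operatorname{Hom}_R(M,R/n)$, up to the involution of $R$.

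A torsion module $M$ is *torsionless* if $M\to M^{**}$ is injective. In this case we set
$$A(M):=M^{**}/M,$$
which defines an additive functor. Let $\mathcal E$ be the class of torsion modules of projective dimension at most $1$ over $R$. It contains the modules $R/n$, and it is closed under extensions and kernels of surjections.

**Lemma 1.3.** Let $M$ be a torsion module.

1. $M^*$ belongs to $\mathcal E$, and $M$ has a finite resolution by modules of $\mathcal E$.
2. If $M$ is torsionless, then $A(M)$ is finite.
3. If $M$ has finite index in $N\in\mathcal E$, then $M$ is torsionless and $M^{**}=N$. In particular $A(N)=0$. Given another such pair $M'\subset N'$, the only extension $N\to N'$ of a map $g\colon M\to M'$ is $g^{**}$.
4. A module of $\mathcal E$ annihilated by a prime $p$ is free over $R/p$.

*Proof.* Let $nM=0$. The ring $R$ is regular, and its maximal ideals have height $3$ and finite index. So $R/n$ is Gorenstein of dimension $2$. By the Auslander–Buchsbaum formula, its maximal Cohen–Macaulay modules are exactly the $R/n$-modules in $\mathcal E$. They are reflexive [BH98, Theorem 3.3.10], and they include all second syzygies, hence all duals. This proves (1).

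A torsionless module is maximal Cohen–Macaulay, hence reflexive, at the primes of $R/n$ of height at most $1$. This gives (2).

For (3), choose $n$ annihilating $N$. The depth of $R/n$ gives $\operatorname{Ext}^i_{R/n}(N/M,R/n)=0$ for $i\le1$, so $N^*=M^*$. Extensions are unique because $N'$ has no non-zero finite submodule.

Finally, maximal Cohen–Macaulay modules over the regular ring $R/p$ are projective, and projective modules over a Laurent polynomial ring over a field are free [Swa78]. □

A *local rule* $\sigma\colon\widehat M\to\widehat N$ is a translation equivariant map such that each value $\sigma(\chi)(x)$ depends on finitely many values of $\chi$. It need not be additive.

**Lemma 1.4.** Let $M\subset N$ be torsion modules with $N/M\in\mathcal E$. There is a local rule $\sigma\colon\widehat M\to\widehat N$ with $\sigma(\chi)|_M=\chi$. If $pN=0$, it can be taken additive.

*Proof.* Let $nN=0$. Choose $\pi\colon R^r\to N$ inducing a surjection onto $N/M$, and put $K=\pi^{-1}(M)$. Then $K$ is projective and contains $nR^r$. Choose $i\colon K\to R^s$ and $q\colon R^s\to K$ with $qi=\mathrm{id}$.

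Given $\chi$, lift $\chi\pi q$ to the homomorphism $\widetilde\chi\colon R^s\to\mathbb Q$ whose values on the standard $\mathbb Z$-basis lie in $[0,1)$. For $m\in M$ and $x\in R^r$ set
$$\sigma(\chi)(m+\pi x):=\chi(m)+\tfrac1n\,\widetilde\chi(i(nx)) \pmod{\mathbb Z}.$$
When $x\in K$ the last term is $\widetilde\chi(ix)\equiv\chi(\pi x)$. So $\sigma(\chi)$ is a well defined extension of $\chi$, and $\sigma$ is a local rule.

If $pN=0$, then $M$ is a direct summand of $N$ by Lemma 1.3(4), and we compose $\chi$ with a retraction. □

For a free $R/n$-module $F$, we write $H(F)=F\oplus F^*$, with
$$\omega((x,\xi),(y,\eta))=\xi(y)-\eta(x).$$
This is the Pauli module of a system of qudits of dimension $n$. Taking either summand as stabilizer group gives pure ancillas, up to on-site Fourier gates.

## 1.3 The anyon theory

Let $S\subset P$ be an isotropic submodule and $E=P/S$. Then $E^*=S^\perp$, so $S$ is a code if and only if $E$ is torsionless. For a code, the *syndrome* of $u\in\overline P$ is the character $\epsilon(u)=\omega(u,\cdot)|_{\mathcal G}$. The kernel of $\epsilon$ on $P$ is $S$.

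**Definition 1.5.** The *anyon group* of the code is the finite group $\mathcal A=A(E)=\mathcal G^*/\epsilon(P)$.

Let $\chi\in\mathcal G^*$, and let $t\ne1$ be a translation acting trivially on $\mathcal A$. Then $\chi-t\chi=\epsilon(h)$ for some $h\in P$, so
$$u=\sum_{j\ge0}t^jh \tag{1}$$
has syndrome $\chi$. An element of $\overline P$ supported within bounded distance of a half-line will be called a *string* along it.

Fix finitely many generators of $\mathcal G$ and call their translates *checks*. A character of $\mathcal G$ is *supported in* $X\subset\Lambda$ if it vanishes on the checks not meeting $X$. We will use three locality properties.

**(L1)** For every $r$ there is $r'$ with the following property. A character $\chi$ supported within distance $r$ of a site $y$ is the syndrome of a string lying within distance $r'$ of any prescribed axis-parallel half-line starting at $y$. If $\chi\in\epsilon(P)$, it is also the syndrome of a label supported within distance $r'$ of $y$. Indeed, up to translation there are only finitely many such $\chi$.

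**(L2)** A character supported in a finite union of sets, sufficiently far from each other, is a sum of characters supported in the individual sets. Indeed, the relations among checks are generated by the translates of finitely many.

**(L3)** If $u,v\in P$ have sufficiently distant supports and $u+v\in S$, then $u,v\in S$. The same holds for $\mathcal G$. Indeed, membership in either group is tested against the local generators of the other.

Let $\ell_1,\ell_2,\ell_3$ be the half-axes lying east, north and west of $o$, with indices modulo $3$. Given $a=[\chi]\in\mathcal A$, choose strings $u_k$ along $\ell_k$ with $\epsilon(u_k)=\chi$. The *spin* is given by the T-junction formula of [LW03]:
$$\theta(a):=\omega(u_1,u_2)+\omega(u_2,u_3)+\omega(u_3,u_1). \tag{2}$$

**Lemma 1.6.** The function $\theta$ is a well defined quadratic form on $\mathcal A$.

*Proof.* Replace $u_1$ with $u_1+z$, where $\epsilon(z)=0$. Then (2) changes by $\omega(z,u_2-u_3)$. Truncate $z$ at a distant point $y\in\ell_1$. The truncation $z'\in P$ has syndrome supported near $y$, so by (L1) there is $w$ supported near $y$ with $z'-w\in S\subset\mathcal G$. Since $u_2$ and $u_3$ have the same syndrome,
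$$\omega(z,u_2-u_3)=\omega(z'-w,u_2-u_3)=0.$$
The other two strings are treated in the same way.

If $\chi$ changes by $\epsilon(w)$, we add $w$ to all three strings, which does not affect (2). Finally, (2) is the diagonal of a biadditive form on the group of all such triples of strings, so $\theta$ is quadratic. □

The pair $(\mathcal A,\theta)$ is unchanged by coarse-graining and by adding ancillas.

# 2 The elementary equivalences

## 2.1 Measuring stabilizers

Let $Q\in\mathcal E$, and let $\pi\colon F\to Q$ be a surjection from a free $R/n$-module. The *classical code* $C_\pi$ is the submodule $\ker\pi\subset F\subset H(F)$. The quotient of $H(F)$ by it is $Q\oplus F^*\in\mathcal E$, so it is a code with trivial anyon group.

**Proposition 2.1.** Let $S_0\subset S$ be codes in $P$ such that $A(P/S_0)\to A(P/S)$ is an isomorphism. Then $Q=S/S_0$ belongs to $\mathcal E$, and $S_0\sim S\oplus C_\pi$ for every $\pi\colon F\to Q$ as above. In the prime case, with $n=p$, the circuit is Clifford.

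*Proof.* Put $E_0=P/S_0$ and $E=P/S$. The hypothesis and the snake lemma give an exact sequence
$$0\longrightarrow Q\longrightarrow E_0^{**}\longrightarrow E^{**}\longrightarrow0.$$
Its last two terms lie in $\mathcal E$, hence so does $Q$. We apply Lemma 1.4 to $Q\subset E_0^{**}$ and pull the resulting characters back to $P$. This gives a local rule $\sigma\colon\widehat Q\to\widehat P$ with $\sigma(\chi)|_S=\chi$.

We regard $\widehat Q$ as a subgroup of both $\widehat S$ and $\widehat F$. Extend $\sigma$ to a local rule on $\widehat F$, by assigning arbitrary values to the local patterns that do not occur in $\widehat Q$.

Choose the phases of $S_0$ by restriction from $S$, and add the system $H(F)$ with stabilizer group $F$. The operators $\hat s$, for $s\in S$, and the Pauli operators labelled by $F$ generate a commutative algebra $\mathcal D$ with spectrum $\widehat S\times\widehat F$. Every state defines a measure on this spectrum. The code states of $S_0\oplus F$ are those whose measure is supported on $\widehat Q\times\{0\}$. The code states of $S\oplus C_\pi$ are those whose measure is supported on $\{0\}\times\widehat Q$.

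We now apply two families of gates.

- Each ancilla corresponds to an element $x$ of the standard $\mathbb Z_n$-basis of $F$. Choose lifts $s_x\in S$ of $\pi(x)$, equivariantly under translations. On the eigenspace $\hat s_x=e(k/n)$, shift this ancilla so as to add $k/n$ to its value. On any other eigenspace do nothing.
- When the ancillas are in the configuration $\xi\in\widehat F$, apply at each site the Pauli operator which subtracts the corresponding component of $\sigma(\xi)\in\widehat P$ from the characters of $S$.

The gates of each family commute, have bounded size and are periodically placed, so each family is a circuit. Both circuits normalize $\mathcal D$. For $\chi\in\widehat Q$ they act on the spectrum by
$$(\chi,0)\longmapsto(\chi,\chi)\longmapsto(\chi-\sigma(\chi)|_S,\chi)=(0,\chi).$$
Hence their composition carries the first set of code states onto the second.

In the prime case the first gates are controlled Pauli operators, up to Fourier gates. Moreover $\sigma$ and its extension can be taken additive, so the second gates are products of controlled-$X$ and controlled-$Z$ gates. □

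## 2.2 Classical codes

**Lemma 2.2.** Every classical code $C_\pi$ is equivalent to $0$.

*Proof.* Let $0\to Q'\to Q\to Q''\to0$ be an exact sequence in $\mathcal E$. Take $\pi\colon F\to Q$, and let $\pi''\colon F\to Q''$ be the induced map. Proposition 2.1, applied to $\ker\pi\subset\ker\pi''$, gives
$$C_\pi\sim C_{\pi''}\oplus C_{\pi'}$$
for every surjection $\pi'$ from a free $R/n'$-module onto $Q'$.

When $Q''=0$, the code $C_{\pi''}$ consists of pure ancillas. So the class $c(Q)$ of $C_\pi$ depends only on $Q$, and the relation above says that $c$ is additive on exact sequences. Also $c(F)=0$, because $C_{\mathrm{id}}$ consists of gauge ancillas. Hence $c(Q)$ is invertible, with inverse $c(\ker\pi)$, and $c$ induces a homomorphism on the Grothendieck group $K_0(\mathcal E)$.

The class $\mathcal E$ is closed under extensions and kernels of surjections, and every torsion module has a finite resolution in it. By the resolution theorem [Qui73, §4], $K_0(\mathcal E)$ is therefore the Grothendieck group of all torsion modules. A torsion module has a finite filtration whose quotients are annihilated by primes, and each $R/p$-module has a finite free resolution over $R/p$. So the classes $[R/p]$ generate $K_0(\mathcal E)$. Since $c(R/p)=0$, we conclude that $c=0$. □

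**Theorem 2.3.** If an inclusion of codes $S_0\subset S$ induces an isomorphism of anyon groups, then $S_0\sim S$.

*Proof.* Combine Proposition 2.1 and Lemma 2.2. In the prime case $Q$ is free by Lemma 1.3(4), and we take $\pi$ to be an isomorphism. □

## 2.3 Teleportation

A *pairing* $M\times N\to\mathbb T$ is a biadditive, translation invariant map $\beta$ such that every $\beta(x,\cdot)$ is local. Its values are annihilated by a common positive integer. We write $\beta^T$ for the transposed pairing.

**Lemma 2.4.** Let $\beta$ be a skew-symmetric pairing on a free module over $R$ or $R/n$, with $\beta(x,x)=0$ for the elements $x$ of a basis. Then $\beta=\eta-\eta^T$ for some pairing $\eta$.

*Proof.* Choose a translation invariant total order on the translates of the basis elements. On these, set $\eta(x,y)=\beta(x,y)$ if $x<y$ and $\eta(x,y)=0$ otherwise. □

For an alternating pairing $\beta$ on a free $R/n$-module $F$, we obtain an embedding
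$$\iota_\beta\colon F\to H(F),\qquad \iota_\beta(x)=(x,\eta(x,\cdot)),\qquad \iota_\beta^*\omega=\beta. \tag{3}$$
Its image is a direct summand, with complement $F^*$.

**Proposition 2.5.** Let $S_1\subset P_1$ and $S_2\subset P_2$ be codes. Let $F$ be a free $R/n$-module and $Z\subset F$ a submodule such that $I=F/Z$ is torsionless. Suppose that there are module maps $f_i\colon F\to P_i$ such that:

1. $f_i(Z)\subset S_i$, and the induced maps $A(I)\to A(P_i/S_i)$ are isomorphisms;
2. $f_1^*\omega=f_2^*\omega$.

Then $S_1\sim S_2$.

*Proof.* Let $\beta=f_1^*\omega$ and $\iota=\iota_{-\beta}$. The submodule
$$\Delta_i=\{(f_ix,\iota x)\mid x\in F\}\subset P_i\oplus H(F)$$
is isotropic, with quotient $P_i\oplus F^*\in\mathcal E$. It is therefore a code with trivial anyon group. Theorem 2.3, applied to $0\subset\Delta_i$, gives $\Delta_i\sim0$.

In $\mathbf P=P_1\oplus H(F)\oplus P_2$ consider
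$$T_1=S_1\oplus\Delta_2,\qquad T_2=\Delta_1\oplus S_2,\qquad T_0=\{(f_1z,\iota z,f_2z)\mid z\in Z\}.$$
We have $T_i\sim S_i$ for $i=1,2$, and $T_0\subset T_1\cap T_2$.

The map $(f_1,\iota,f_2)$ embeds $F$ in $\mathbf P$ with complement $C=P_1\oplus F^*\oplus P_2\in\mathcal E$. Hence $\mathbf P/T_0=I\oplus C$, so $T_0$ is a code with anyon group $A(I)$.

For $i=1,2$, the module $\mathbf P/T_i$ is the direct sum of $P_i/S_i$ and a module of $\mathcal E$. The map $I\to\mathbf P/T_i$ takes values in the first summand and is induced by $f_i$. By hypothesis (1), Theorem 2.3 applies to both inclusions $T_0\subset T_i$, and
$$S_1\sim T_1\sim T_0\sim T_2\sim S_2.$$
□

# 3 Hopping operators

We now construct the maps required by Proposition 2.5. After coarse-graining, we assume that $\Lambda$ acts trivially on $\mathcal A$.

## 3.1 A resolution of the anyon group

Let $\Bbbk=\mathbb Z$ in general, and $\Bbbk=\mathbb F_p$ in the prime case. Choose a presentation $0\to L_1\to L_0\to\mathcal A\to0$ by finitely generated free $\Bbbk$-modules. Let $C_\bullet$ be the cellular chain complex of the square lattice. Then
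$$F_\bullet=C_\bullet\otimes L_\bullet$$
is a free $\Bbbk[\Lambda]$-resolution of $\mathcal A$.

**Definition 3.1.** A *hopping map* for a code with anyon group $\mathcal A$ is a module map $f\colon F_1\to P$ such that $\epsilon f=f_0\partial$ for some $f_0\colon F_0\to\mathcal G^*$ lifting the identity of $\mathcal A$.

Hopping maps exist because $F_0$ and $F_1$ are free. They send $\partial F_2$ into $S$. So $\beta=f^*\omega$ is an alternating pairing on $F_1$ that vanishes on $\partial F_2\times\partial F_2$. We call any such pairing *admissible*.

Orient the half-axes towards the origin, so that $\partial\ell_k=o$. For $\beta$ admissible and $a\in L_0$, set
$$\theta_\beta(a):=\sum_{k=1}^3\beta(\ell_k\otimes a,\ \ell_{k+1}\otimes a).$$
Only finitely many pairs of edges contribute. If $\beta=f^*\omega$, the strings $f(\ell_k\otimes a)$ all have syndrome $f_0(o\otimes a)$, and therefore
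$$\theta_\beta(a)=\theta([a]). \tag{4}$$

Every pairing $\lambda\colon F_0\times F_1\to\mathbb T$ defines an admissible pairing
$$\beta_\lambda(x,y):=\lambda(\partial x,y)-\lambda(\partial y,x).$$
Its spin is
$$\theta_{\beta_\lambda}(a)=\sum_k\big(\lambda(o\otimes a,\ell_{k+1}\otimes a)-\lambda(o\otimes a,\ell_k\otimes a)\big)=0.$$

## 3.2 Pairings with trivial spin

**Proposition 3.2.** If $\beta$ is admissible and $\theta_\beta=0$, then $\beta=\beta_\lambda$ for some pairing $\lambda$.

*Proof.* The complex $F_\bullet^*$ is the tensor product of $\operatorname{Hom}(L_\bullet,\mathbb T)$ with the complex of finitely supported integral cochains of the plane. Summation over faces is a homotopy equivalence from the latter to $\mathbb Z$, placed in degree $2$. Consequently:

$(\ast)$ $F_\bullet^*$ has no cohomology in degrees $0$ and $1$. A $2$-cocycle $\chi$ is a coboundary if and only if $\sum_\tau\chi(\tau\otimes a)=0$ for every $a\in L_0$, where $\tau$ runs over all faces.

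Let $B^{ij}$ be the group of pairings $F_i\times F_j\to\mathbb T$. Let $d'$ and $d''$ be the commuting operators of composition with $\partial$ in the first and in the second variable. Since the $F_i$ are free, each row and each column of $B^{\bullet\bullet}$ is a finite direct sum of copies of $F_\bullet^*$, so $(\ast)$ applies to it.

Admissibility gives $d'd''\beta=0$. Hence $d''\beta=d'\gamma$ for some $\gamma\in B^{02}$, that is
$$\beta(x,\partial w)=\gamma(\partial x,w). \tag{5}$$
Moreover $d'd''\gamma=0$, and $d'$ is injective on $B^{03}$, so $d''\gamma=0$.

The three half-axes cut the plane into three sectors. Let $D_k$ be the one opposite to $\ell_k$, so that $\partial D_k=\ell_{k+2}-\ell_{k+1}$. Only finitely many edges of $\ell_k$ lie within a given distance of $D_k$, so (5) can be applied to these infinite chains. Using skew-symmetry, we find
$$\begin{aligned}
\theta_\beta(a+a')-\theta_\beta(a)-\theta_\beta(a')
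&=\sum_k\beta\big(\ell_k\otimes a,\ (\ell_{k+1}-\ell_{k+2})\otimes a'\big)\\
&=-\sum_k\gamma(o\otimes a,\ D_k\otimes a')\\
&=-\sum_\tau\gamma(o\otimes a,\ \tau\otimes a').
\end{aligned}$$
The left side vanishes by hypothesis. By $(\ast)$, $\gamma=d''\mu$ for some $\mu\in B^{01}$.

It follows that $d''(\beta-d'\mu)=0$. Since $\beta_\mu=d'\mu-d''\mu^T$, the pairing $\beta'=\beta-\beta_\mu$ satisfies $d''\beta'=0$. By skew-symmetry, also $d'\beta'=0$.

Write $\beta'=d''\nu$ with $\nu\in B^{10}$. As $d''$ is injective on $B^{20}$, we have $d'\nu=0$. So $\nu=d'\kappa$ with $\kappa\in B^{00}$, and
$$\beta'(x,y)=\kappa(\partial x,\partial y).$$
The pairing $\kappa$ is skew-symmetric, because $d'd''$ is injective on $B^{00}$. In particular $2\kappa(x,x)=0$. On the other hand
$$0=\theta_{\beta'}(a)=3\,\kappa(o\otimes a,o\otimes a),$$
so $\kappa(x,x)=0$ on a basis of $F_0$. By Lemma 2.4, $\kappa=\eta-\eta^T$, and $\lambda=\mu+d''\eta$ is the required pairing. □

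# 4 The complete classification

**Theorem 4.1** (Existence Theorem). *Two codes with isomorphic anyon theories are equivalent. In the prime case they are equivalent through a Clifford circuit, with ancillas of dimension $p$.*

*Proof.* Identify the anyon theories of $S_1$ and $S_2$, and coarse-grain so that translations act trivially on both. Choose hopping maps $f_i\colon F_1\to P_i$ on the same resolution. By (4) and Proposition 3.2, there is a pairing $\lambda$ with
$$f_2^*\omega-f_1^*\omega=\beta_\lambda.$$
Let $n$ annihilate $P_1$, $P_2$ and $\lambda$, with $n=p$ in the prime case.

Add to the first code the pure ancillas $H(F_0/n)$, with stabilizer group $(F_0/n)^*$, and replace $f_1$ with
$$x\longmapsto\big(f_1x,\ \partial x,\ -\lambda(\cdot,x)\big)\in P_1\oplus F_0/n\oplus(F_0/n)^*.$$
The syndrome of the new components depends only on $\partial x$, and linearly so. Hence this is again a hopping map. The new components add exactly $\beta_\lambda$ to $f_1^*\omega$. We may therefore assume that $f_1^*\omega=f_2^*\omega$.

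Put $F=F_1/n$, and let $Z$ be the kernel of $\partial\colon F\to F_0/n$. Then $I=F/Z$ is the kernel of $F_0/n\to\mathcal A$. By Lemma 1.3(3), $I$ is torsionless, with $I^{**}=F_0/n$ and $A(I)=\mathcal A$.

Both maps in Definition 3.1 factor through the reductions modulo $n$. So $f_i(Z)\subset S_i$, and the induced map $I\to P_i/S_i$ extends to a map $F_0/n\to\mathcal G_i^*$ lifting the identity of $\mathcal A$. By the uniqueness in Lemma 1.3(3), the map $A(I)\to A(P_i/S_i)$ is this identity. Proposition 2.5 now gives $S_1\sim S_2$. □

The converse holds for a class of maps larger than circuits. We say that a $*$-isomorphism has *bounded spread* if it and its inverse enlarge supports by a bounded distance.

**Theorem 4.2** (Invariance Theorem). *Let $\alpha\colon\mathfrak A\to\mathfrak A'$ be a $*$-isomorphism of bounded spread such that $\varphi\mapsto\varphi\circ\alpha$ is a bijection from the code states of $S'$ to those of $S$. Then $S$ and $S'$ have isomorphic anyon theories.*

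The proof is given in Appendix A. It remains to see that non-Clifford gates are needed. We use an example of the kind considered in [GS25] and [Son26a].

**Proposition 4.3.** There is a code on qudits of dimension $4$, with trivial anyon group, that no Clifford circuit carries to a code generated by on-site stabilizers, even after adding ancillas.

*Proof.* Let $F=(R/4)^2$, with basis $e_1,e_2$, and let $t$ be a unit translation. Let $S\subset F\subset H(F)$ be generated by
$$s_1=2e_1,\qquad s_2=(1-t)e_1+2e_2.$$
The module $F/S$ is the cokernel of an endomorphism of $R^2$ of determinant $4$, so it belongs to $\mathcal E$. Thus $S$ is a classical code.

We have $2S=R(1-t)s_1$. Hence all the translates $t^js_1$ represent the same non-zero element of $S/2S$. So some non-zero element of $S/2S$ has representatives with arbitrarily distant supports. This property survives the addition of ancillas and the action of Clifford circuits. It fails when $S$ is a direct sum of on-site subgroups. □

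Theorems 4.1 and 4.2 and Proposition 4.3 prove the Theorem of the Introduction.

# 5 Normal forms and mixed states

**Corollary 5.1.** The Clifford equivalence classes of codes on qudits of prime dimension $p$ are in bijection with the isomorphism classes of finite-dimensional quadratic spaces over $\mathbb F_p$, possibly degenerate.

*Proof.* In the prime case $\mathcal A$ is a vector space over $\mathbb F_p$, and $\theta$ has values in $\frac1p\mathbb Z/\mathbb Z$. We only need to realize every such form.

Write $\theta(a)=c(a,a)$ with $c$ bilinear. A stack of $\mathbb Z_p$ toric codes has anyon group $\mathcal A\oplus\widehat{\mathcal A}$ and spin $(a,\phi)\mapsto\phi(a)$. Take $L_1=0$, and restrict a hopping map of this stack along $a\mapsto(a,c(a,\cdot))$. This gives an admissible pairing $\beta$ on $F_1=C_1\otimes\mathcal A$ with $\theta_\beta=\theta$.

With $\iota_\beta$ as in (3), the submodule $\iota_\beta(\partial F_2)\subset H(F_1)$ is isotropic, with quotient $\partial F_1\oplus F_1^*$. So it is a code with anyon group $\mathcal A$ and hopping map $\iota_\beta$. By (4), its spin is $\theta$. □

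For qubits, four codes considered in [Bom14] suffice:

- the toric code, whose anyon theory is the hyperbolic plane;
- the subsystem toric code, with $\mathcal A=\mathbb Z_2$ and $\theta=0$;
- the honeycomb code, with $\mathcal A=\mathbb Z_2$ and $\theta\ne0$;
- the subsystem color code, whose three non-trivial anyons are fermions.

By the classification of quadratic forms over $\mathbb F_2$, every qubit code is Clifford equivalent to exactly one stack made of toric codes, subsystem toric codes, and at most one further code, which is either the honeycomb code or the subsystem color code.

Ellison and Cheng [EC25] proposed possibly degenerate anyon theories as invariants of mixed-state topological order. For the states $\rho_S$ and unitary circuits, the invariant is complete:

**Corollary 5.2.** The states $\rho_S$ and $\rho_{S'}$ are related by a circuit, after adding pure and maximally mixed ancillas, if and only if $S$ and $S'$ have isomorphic anyon theories.

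*Proof.* We use the notation of Appendix A. It is enough to show that a circuit $\alpha$ matches the code states if and only if $\rho_{S'}\circ\alpha=\rho_S$. One implication holds because $\rho_S$ determines the ideal $J$, hence the code states.

Conversely, let $\alpha$ match the code states, and put $\varphi=\rho_{S'}\circ\alpha$. For $x,y$ in the span of the gauge operators, property (b) of Appendix A gives $\varphi(xy)=\rho_{S'}(\alpha(x)^\circ\alpha(y)^\circ)$. This is symmetric in $x$ and $y$. Every $g\in\mathcal G\setminus S$ fails to commute with some gauge operator, so $\varphi(W(g))=0$. Thus $\varphi=\rho_S$. □

# A Proof of Theorem 4.2

Let $J\subset\mathfrak A$ be the left ideal generated by the elements $\hat s-1$, and let $\Omega$ be the class of $1$ in $\mathfrak A/J$. The vectors $W(u)\Omega$, for $u$ ranging over representatives of $P/S$, form a basis. We declare it orthonormal, so that $\rho_S(x)=\langle\Omega,x\Omega\rangle$.

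The ideal $J$ is the set of $x$ with $\varphi(x^*x)=0$ for every code state $\varphi$. Hence $\alpha(J)=J'$, where primes refer to the second code. We denote by $x^\circ$ the part of the Pauli expansion of $x$ with labels in the gauge group. The following hold.

**(a)** An element of $J$ supported in $X$ lies in the left ideal generated by the $\hat s-1$ with $s$ supported in $X$. To see this, group its Pauli terms by cosets of $S$.

**(b)** Every code state satisfies $\varphi(x)=\varphi(x^\circ)$. If $Jz\subset J$, then $z-z^\circ\in J$, because $z\Omega$ is fixed by the stabilizers.

**(c)** $\rho_S(xy)=\rho_S(x)\rho_S(y)$ when $x$ and $y$ have sufficiently distant supports, by (L3).

For $u\in P$, put $V=\alpha(W(u))$ and $\xi_u=V\Omega'$. Conjugation by $V$ has spread bounded independently of $u$. For $b\in\mathfrak A'$ and $g\in\mathcal G'$, define
$$T_{b,g}(y\Omega'):=b\,W(g)\,y\,W(g)^{-1}\Omega'.$$
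Set $\varphi=\rho_{S'}\circ\alpha$, $x=\alpha^{-1}(bW(g))$ and $z=\alpha^{-1}(W(g)^{-1})$. Then $Jz\subset J$, and (b) gives
$$\langle\xi_u,T_{b,g}\xi_u\rangle=\rho_{S'}\big(V^{-1}bW(g)V\,W(g)^{-1}\big)=\varphi\big(W(u)^{-1}x^\circ W(u)\,z^\circ\big). \tag{6}$$
This has two consequences:

LOCALITY: (6) depends on $u$ only through the values of $\epsilon(u)$ on gauge operators supported near $b$ and $g$;

FACTORIZATION: for pairs $(b_i,g_i)$ with mutually distant supports, the expectation of $\prod_iT_{b_i,g_i}$ in $\xi_u$ is the product of the expectations, by (c).

We coarse-grain so that translations act trivially on $\mathcal A$ and $\mathcal A'$. Below, $L$ is a sufficiently large integer, and "near" means within a distance independent of $L$.

**Step 1: a homomorphism $\Phi\colon\mathcal A\to\mathcal A'$.** Fix a finite subset of $\mathcal G^*$, closed under negation, that maps onto $\mathcal A$. Let $\chi_1,\dots,\chi_m$, with $m\le3$, be translates of its elements to sites $y_1,\dots,y_m$ at mutual distance at least $L$. Assume that $\sum[\chi_i]=0$, and choose $u\in P$ with $\epsilon(u)=\sum\chi_i$.

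The squared moduli of the coefficients of $\xi_u$ define a random element $\zeta$ of $P'/S'=\epsilon'(P')$, and
$$\mathbb E\,e(-\zeta(g))=\langle\xi_u,T_{1,g}\xi_u\rangle.$$
If $g$ is a check not near any $y_i$, then by (L1) and Locality this number is the same as for $u=0$, namely $1$. By (L2), almost surely $\zeta=\sum\zeta_i$ with $\zeta_i$ supported near $y_i$.

By Factorization the $\zeta_i$ are independent. By Locality the law of $\zeta_i$ depends only on $\chi_i$ and $y_i$. The classes $[\zeta_i]\in\mathcal A'$ are independent and have sum zero, so each is a constant, which we call $\Phi(\chi_i,y_i)$.

Take $m=2$ and vary $(\chi_1,y_1)$, keeping $(\chi_2,y_2)$ fixed and far away. This shows that $\Phi(\chi,y)$ depends only on $[\chi]$, and that $\Phi(-a)=-\Phi(a)$. The case $m=3$ then shows that $\Phi$ is additive.

**Step 2: $\Phi$ is bijective.** Fix $a\in\mathcal A$ and $a'=\Phi(a)$. Let $y_k$ be the point of $\ell_k$ at distance $L$ from $o$, and call the segment $[o,y_k]$ the $k$-th *leg*.

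Truncating (1), we obtain $u_k\in P$ supported near the $k$-th leg. Its syndrome is a fixed representative $\chi$ of $a$ minus the translate of $\chi$ to $y_k$. We construct $v_k\in P'$ in the same way from a representative $\chi'$ of $a'$. Put $V_k=\alpha(W(u_k))$ and $\eta_k=W(v_k)\Omega'$.

By Step 1 and (L1), there are balls $B$ around $o$ and $B_k$ around $y_k$, of radius independent of $L$, such that
$$V_k\Omega'\in\mathcal K_k:=\operatorname{span}\{W(w)W(w')\eta_k\mid w\text{ supported in }B,\ w'\text{ supported in }B_k\}. \tag{7}$$

If $a'=0$, we can take $v_1=0$. Applying $\alpha^{-1}$ to (7), we find that $W(u_1)$ is congruent modulo $J$ to an operator supported near $o$ and $y_1$. So $u_1$ is congruent modulo $S$ to a label supported near these two points, and $a=0$. Hence $\Phi$ is injective. The same argument for $\alpha^{-1}$ gives $|\mathcal A|=|\mathcal A'|$, so $\Phi$ is bijective.

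**Step 3: the ends of the strings.** We claim that there are unitaries $X$ near $o$ and $X_k$ near $y_k$, with $X$ independent of $k$, such that
$$V_k\Omega'=XX_k\eta_k. \tag{8}$$

Let $K$ and $K_k$ be the images in $P'/S'$ of the labels supported in $B$ and in $B_k$. By (L3), $K\cap K_k=0$. After choosing representatives, the vectors in (7) identify $\mathcal K_k$ with $\mathbb C[K]\otimes\mathbb C[K_k]$.

Consider the $T_{b,g}$ with $b$ supported in $B$ and $g$ a sum of checks meeting $B$. They act on the first factor, through matrices that depend on $\chi'$ but not on $k$. They span all its endomorphisms, since the $T_{1,g}$ span the diagonal matrices and the $T_{W(w),0}$ translate the basis up to phases. The same holds for the second factor.

By Factorization, $V_k\Omega'$ is a product vector. By Locality, its first factor is independent of $k$ up to a phase. Therefore
$$V_k\Omega'=x\,x_k\,\eta_k,\qquad \|x\eta_k\|=\|x_k\eta_k\|=1,$$
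where $x$ is supported in $B$ and independent of $k$, and $x_k$ is supported in $B_k$.

The element $V_k-xx_kW(v_k)$ lies in $J'$, so it annihilates every vector fixed by the stabilizers. Thus $xx_k$ is isometric on the joint eigenspace of the stabilizers that contains $\eta_k$. By (L3) this gives $(x^*x)^\circ(x_k^*x_k)^\circ\eta_k=\eta_k$. The tensor decomposition and our normalization then give $(x^*x)^\circ\eta_k=\eta_k$.

Fix local generators of $S'$, and let $B^+\supset B$ be a ball containing those that meet $B$. Let $\Pi$ be the projection on which the stabilizers supported in $B^+$ have the same eigenvalues as on $\eta_k$. It does not depend on $k$. Property (a), conjugated by $W(v_k)$, shows that
$$\Pi x^*x\Pi=(x^*x)^\circ\Pi=\Pi.$$
So $x\Pi$ is a partial isometry in the matrix algebra of $B^+$, and $x\Pi=X\Pi$ for a unitary $X$ in that algebra. We construct $X_k$ in the same way, and (8) follows.

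**Step 4: the spin.** For a triple of unitaries $\tau=(\tau_1,\tau_2,\tau_3)$, set
$$D_{kl}=\tau_k^{-1}\tau_l,\qquad\Theta(\tau)=D_{12}D_{31}D_{23}.$$
For $\tau_k=W(u_k)$, the commutation relations and (2) give $\Theta=e(-\theta(a))$. Applying $\alpha$, the same holds for $\tau_k=V_k$.

It also holds for $\tau_k=X_k^{-1}X^{-1}V_k$. Indeed, $X$ cancels inside each $D_{kl}$, and each $X_k$ commutes with the operator standing between its two occurrences. By (8), these unitaries have the form
$$\tau_k=W(v_k)R_k, \tag{9}$$
where $R_k$ fixes $\Omega'$, is supported near the $k$-th leg, and acts by conjugation with spread bounded independently of $L$.

It suffices to prove that every triple of the form (9) satisfies
$$\Theta(\tau)\Omega'=e(-\theta'(a'))\,\Omega'. \tag{10}$$
This is true when all $R_k=1$. We need two observations about triples of the form (9).

- $\Theta(\tau)$ is supported near $o$. Indeed, an on-site operator far from $o$ is moved by at most one $\tau_k$, which occurs in $\Theta(\tau)$ once with each exponent.
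- Let $\{k,l,m\}=\{1,2,3\}$. An operator $y$ that fixes $\Omega'$ and is supported near the $m$-th leg also fixes
$$D_{kl}\Omega'=R_k^{-1}W(v_k)^{-1}W(v_l)\Omega'.$$
Indeed, $R_kyR_k^{-1}$ again fixes $\Omega'$ and is supported near the $m$-th leg. By (L1), the syndrome of $v_l-v_k$ vanishes on the stabilizers supported there, so (a) applies.

Suppose that $\tau$ satisfies (10). Let $R$ be a unitary with the properties required of $R_1$. We have
$$\Theta(\tau_1R,\tau_2,\tau_3)=R^{-1}\,\Theta(\tau)\,D_{23}^{-1}RD_{23},\qquad \Theta(\tau_2,\tau_3,\tau_1)=D_{23}\,\Theta(\tau)\,D_{32}.$$
By the two observations, $R$ fixes $D_{23}\Omega'$, and $\Theta(\tau)$ acts on $D_{32}\Omega'$ by the same scalar as on $\Omega'$. Hence (10) is preserved by inserting $R$ in the first entry, and by cyclic permutation of the entries. The argument is the same after a cyclic relabelling of the legs, so we can insert $R_1$, $R_2$ and $R_3$ one at a time.

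This proves (10). Therefore $\theta'(\Phi(a))=\theta(a)$, and $\Phi$ is an isomorphism of anyon theories. □
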